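# Embeddings one dimension below the Haefliger–Wu range: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of A. Skopenkov's theorem on the Haefliger–Wu invariant of PL embeddings of a closed $k$-connected $n$-manifold into $\mathbb R^m$ for $2m=3n+2-k$. The whole argument takes place in the top cell of the manifold. It needs no parametric connected sum and no smooth topology, and the required case of the Hudson–Habegger theorem is proved rather than quoted. It also shows that the invariant is bijective in codimensions 4 and 8 without any parallelizability assumption.

## 1. Introduction and main results

The Knotting Problem asks for the set $\operatorname{Emb}^m(N)$ of isotopy classes of embeddings of a given $n$-manifold $N$ into $\mathbb R^m$; see the survey [Sk08]. Manifolds and embeddings below are piecewise linear.

Let $\widetilde N$ be the complement of the diagonal in $N\times N$. Write $\pi^{m-1}_{eq}(\widetilde N)$ for the set of equivariant homotopy classes of maps $\widetilde N\to S^{m-1}$, where the involutions are the exchange of factors and the antipodal map. The *Haefliger–Wu invariant*
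$$\alpha:\operatorname{Emb}^m(N)\to\pi^{m-1}_{eq}(\widetilde N)$$
sends $f$ to the class of the map $(x,y)\mapsto (fx-fy)/|fx-fy|$.

Haefliger and Weber proved that $\alpha$ is bijective when $2m\ge3n+4$. For closed $k$-connected $N$ and $m\ge n+3$ it is enough that $2m\ge 3n+3-k$ [Sk02; Sk08, Theorem 5.5]. One dimension lower, injectivity can fail [Sk06], and Skopenkov [Sk07] estimated by how much. Let $\mathbb Z_{(s)}$ be $\mathbb Z$ if $s$ is even and $\mathbb Z_2$ if $s$ is odd.

**Main Theorem.** *Let $N$ be a closed $k$-connected $n$-manifold, where*
$$k\ge0,\qquad m\ge n+3,\qquad 2m=3n+2-k .$$

*(a) The map $\alpha$ is surjective. If $N$ is orientable, then the preimage of each point injects into a quotient of $H_{k+1}(N;\mathbb Z_{(m-n-1)})$.*

*(b) If $m-n\in\{4,8\}$, then $\alpha$ is bijective.*

This contains the New Isotopy Theorem of [Sk07]. There $N$ is orientable and $n\ge3k+6$, that is, $m-n\ge k+4$. Part (b) is proved there for $(n,k,m)=(6,0,10)$, and for almost parallelizable $N$ with $m-n=8$ and $14\le n\le18$. Our part (b) also covers the triples $(7,1,11)$ and $(19,5,27)$ from Conjecture (b) of that paper.

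The New Embedding Theorem of [Sk07] comes out of the same argument, again with fewer assumptions.

**Embedding Corollary.** *Let $N$ be a closed $k$-connected $n$-manifold, $k\ge0$, $2m=3n+1-k$ and $m-n\in\{4,8\}$. If $\pi^{m-1}_{eq}(\widetilde N)\neq\emptyset$, then $N$ embeds into $\mathbb R^m$.*

**Comparison with earlier work.** Like [Sk07], we start from the earlier results of [Sk02], which give the surjectivity of $\alpha$ and confine all singularities to the top cell. They are stated in §2 and are not reproved. The rest is derived from classical theorems, and no result of [Sk07] is used.

For (a), the paper [Sk07] quotes the theorem of Hudson and Habegger [Hu70', Ha84] that Hudson's obstruction $\beta$ to embedding a disk is complete. We prove this theorem in the case needed, using the ordinary Whitney trick and Alexander duality. The deduction of (a) from it follows [Sk07].

For (b), the paper [Sk07] standardizes concordances, constructs parametric connected sums, and realizes homology classes by framed spheres in $N$. It then computes $\beta$ for a singular torus by smooth methods of Koschorke and Kervaire. We replace all this by an ordinary connected sum of the top cell with one singular sphere, a suspended Hopf map. Its double points need not be computed: a Steenrod square shows that it is not homotopic to an embedding, so $\beta\ne0$ by completeness.

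Several ideas are borrowed. The use of Hopf invariant one to cancel $\beta$ is from [Sk07]. Adding a suspended Hopf map to the top cell appears, for another purpose, in [Sk10]. Surgery on the double point set is a standard method going back to Haefliger; for its use in related problems see [HK98, CRS12]. The repeated coning in the Engulfing Lemma is the method of Stallings, Zeeman and Irwin.

## 2. Proofs

**Notation and quoted results.**

For a map $g$ let $\Sigma(g)$ be the closure of the set of points $x$ with $g^{-1}gx\ne\{x\}$. A map of manifolds is *proper* if the preimage of the boundary is the boundary.

Fix a ball $B^n\subset N$. An *almost embedding* is a map $F:N\to\mathbb R^m$ with $\Sigma(F)\subset B^n$. An *almost concordance* between two embeddings is a proper map $F:N\times I\to\mathbb R^m\times I$ that restricts to them on the two ends and has $\Sigma(F)\subset B^n\times I$. If $\Sigma(F)=\emptyset$, then $F$ is a *concordance*. In codimension at least 3, concordant embeddings are isotopic [Hu70].

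**Reduction Theorem** [Sk02, in particular Theorem 2.2.q]. *Let $N$ be a closed $k$-connected $n$-manifold, $k\ge0$ and $m\ge n+3$.*

*(a) If $2m=3n+2-k$, then $\alpha$ is surjective, and embeddings with the same $\alpha$ are almost concordant.*

*(b) If $2m=3n+1-k$ and $\pi^{m-1}_{eq}(\widetilde N)\ne\emptyset$, then there is an almost embedding $N\to\mathbb R^m$.*

Besides general position and regular neighborhoods [RS72], we use four classical facts.

*Irwin's theorem* [Ir65]. Let $M^p$ be compact and $(2p-w)$-connected, let $W^w$ be $(2p-w+1)$-connected, and let $w-p\ge3$. Then a proper map $M\to W$ that embeds $\partial M$ is homotopic rel $\partial M$ to a proper embedding.

*The Whitney trick* [RS72, 5.12]. Take two connected oriented transversal submanifolds, of complementary dimensions both at least 3, in a simply connected manifold. Two intersection points of opposite signs can be removed by applying a compactly supported ambient isotopy to one of the submanifolds.

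*The Hopf–Whitney theorem* [Sp66, §8.1]. Let $W$ be $(r-1)$-connected, $r\ge2$, with fundamental class $\iota\in H^r(W;\pi_r W)$. A map from a polyhedron of dimension at most $r$ to $W$ is null-homotopic if and only if it pulls $\iota$ back to zero.

*Thom's theorem* [Th52]. If $X\subset S^q$ is a compact polyhedron and $j+2c\ge q$, then the conjugate Steenrod square $\chi(Sq^c)$ vanishes on $\widetilde H^j(X;\mathbb Z_2)$. (Its Alexander dual is $Sq^c$ on classes of degree $q-j-c-1<c$.)

**The obstruction to embedding a disk.**

Fix integers $r\ge c\ge3$ and put
$$d=r+c-1,\qquad w=d+c,\qquad \Lambda=\mathbb Z_{(c-1)} .$$
Let $W\subset\mathbb R^w$ be an $(r-1)$-connected $w$-manifold, possibly non-compact or with boundary. Let $M$ be an oriented $d$-disk $D$ or the sphere $S^d$.

Call a proper map $g:M\to W$ *generic* if $\Sigma=\Sigma(g)$ lies in $\operatorname{Int}M$, has dimension at most $2d-w=r-1$, and consists of transversal double points outside a subpolyhedron of dimension at most $r-2$. The last two conditions are achieved by general position.

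We recall Hudson's definition. Triangulate so that $g$ is simplicial. The $(r-1)$-simplices of $\Sigma$, called *top* simplices, come in pairs $\sigma,\sigma'$ with the same image. Orient each $\sigma$ by the following rule: a small $c$-disk in $M$ that crosses $\sigma$ positively is mapped to a disk that crosses the other sheet of $gM$ positively. Interchanging the two normal $c$-disks shows that
$$g\sigma'=(-1)^c g\sigma .\tag{1}$$

The sum $[\Sigma]$ of the top simplices is a cycle over $\Lambda$ [Hu69, Lemma 11.4]. Indeed, it is the projection of a chain $Z$ in $M\times M$ carried by the closure of $\{(x,y): x\ne y,\ gx=gy\}$. Off the diagonal $Z$ is a cycle, being the zero set of $gx-gy$. The exchange of factors multiplies $Z$ by $(-1)^c$ and fixes the diagonal. Hence the part of $\partial Z$ on the diagonal is a multiple of $1+(-1)^c$, which is zero in $\Lambda$.

Choose a chain $C$ in $M$ over $\Lambda$ with $\partial C=[\Sigma]$. By (1), $gC$ is a cycle. Put
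$$\beta(g)=[gC]\in H_r(W;\Lambda).$$
This class does not depend on $C$, because $H_r(M;\Lambda)=0$.

**Disk Theorem.** *Let $g:M\to W$ be generic.*

*(a) (Hudson, Habegger) If $\beta(g)=0$, then $g$ is homotopic rel $\partial M$ to a proper embedding.*

*(b) If $M=D$, $c\in\{4,8\}$ and $g_*[D]=0$ in $H_d(W,\partial W;\mathbb Z_2)$, then $g|_{\partial D}$ extends to a proper embedding $D\to W$.*

We first deduce the results of §1 and then prove this theorem.

**Proof of the Main Theorem and the Embedding Corollary.**

Surjectivity is part of the Reduction Theorem. Put $c=m-n$ and $r=c+k$. Then $d=n+1$ and $w=m+1$.

Enlarge $B^n$ slightly and put $N_0=N-\operatorname{Int}B^n$. After adding collars and using general position, we may consider only almost concordances $F$ that are generic and have $\Sigma(F)\subset\operatorname{Int}B^n\times(0,1)$.

Let $W_F$ be the closed complement in $\mathbb R^m\times I$ of a small derived neighborhood of $F(N_0\times I)$. Then $D=F^{-1}W_F$ is a $d$-disk, and $g=F|_D:D\to W_F$ is generic. If $g$ is replaced by a proper embedding with the same boundary values, then $F$ becomes a concordance between the same ends.

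The manifold $W_F$ is simply connected, because $c\ge3$. Alexander duality gives
$$H_i(W_F)\cong H^{m-i-1}(N_0)\qquad\text{for }0<i<m-1,$$
with any coefficients. Since $H^j(N_0)=0$ for $j\ge n-k$, the manifold $W_F$ is $(r-1)$-connected.

*Proof of (a).* For oriented $N$ we have
$$H_r(W_F;\Lambda)\cong H^{n-k-1}(N_0;\Lambda)\cong H_{k+1}(N;\Lambda).$$
Let $\beta(F)\in H_{k+1}(N;\Lambda)$ correspond to $\beta(g)$. These isomorphisms are compatible with restriction to either end. So $\beta$ is additive when almost concordances are stacked, since the chains $C$ add. By the orientation rule, $\beta$ changes sign when $I$ is reversed.

Fix an embedding $f_0$. The classes $\beta(F)$ of almost concordances from $f_0$ to itself form a subgroup $K$. If $\alpha(f)=\alpha(f_0)$, the Reduction Theorem gives an almost concordance $F$ from $f$ to $f_0$. By additivity, the coset $\beta(F)+K$ depends only on the isotopy class of $f$. If $f_1$ and $f_2$ have the same coset, then stacking gives an almost concordance from $f_1$ to $f_2$ with $\beta=0$. By the Disk Theorem (a), $f_1$ and $f_2$ are concordant, hence isotopic. Thus $\alpha^{-1}\alpha(f_0)$ injects into $H_{k+1}(N;\Lambda)/K$. ∎

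*Proof of (b).* Join two embeddings with the same $\alpha$ by an almost concordance $F$. The mod 2 class $g_*[D]$ is the restriction to $W_F$ of
$$F_*[N\times I]\in H_{n+1}(\mathbb R^m\times I,\mathbb R^m\times\partial I;\mathbb Z_2)=0 .$$
By the Disk Theorem (b), the two embeddings are concordant, hence isotopic. ∎

*Proof of the Embedding Corollary.* Take an almost embedding $F$ given by the Reduction Theorem (b). Again put $c=m-n$ and $r=c+k$; now $d=n$ and $w=m$. As above, the exterior of $FN_0$ in $\mathbb R^m$ is $(r-1)$-connected, and $F_*[N]\in H_n(\mathbb R^m;\mathbb Z_2)=0$. Apply the Disk Theorem (b) to the top cell. ∎

**Proof of the Disk Theorem (a).**

It suffices to treat $M=D$. For $M=S^d$, delete from $W$ a small open ball around a non-singular point of $gM$. This changes neither the connectivity assumption nor $\beta$.

Put $\pi=H_r(W)=\pi_r(W)$, and let $\iota\in H^r(W;\pi)$ be the fundamental class.

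**Engulfing Lemma.** *Let $g:D\to W$ be a proper map with $\Sigma(g)\subset\operatorname{Int}D$ and $\dim\Sigma(g)\le r-1$. If $\iota|_{gD}=0$, then $g$ is homotopic rel $\partial D$ to a proper embedding.*

*Proof.* Say that a space has *size* at most $j$ if it is homotopy equivalent to a compact polyhedron of dimension at most $j$. If $h$ is a PL map of a compact contractible polyhedron $X$, then $hX=X\cup_{\Sigma(h)}h\Sigma(h)$ is homotopy equivalent to the mapping cone of $\Sigma(h)\to h\Sigma(h)$. So
$$\dim\Sigma(h)<j\quad\Longrightarrow\quad hX\text{ has size at most }j.\tag{2}$$
In particular, $gD$ has size at most $r$. By the Hopf–Whitney theorem it is null-homotopic in $W$.

Suppose that $A\supset gD$ is a compact connected polyhedron in $W$ of dimension $d$ and size at most $j$, where $1\le j\le r$, and that $A$ is null-homotopic in $W$. Take a PL homotopy equivalence $L\to A$ with $\dim L\le j$. Its simplicial mapping cone $X$ is contractible, and the inclusion of $A$ extends to a map $h:X\to W$. We have $\dim(X-A)\le j+1\le d$. Putting $h$ in general position rel $A$, we get
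$$\dim\Sigma(h)\le (j+1)+d-w\le j-2 .$$
By (2), the polyhedron $hX\supset A$ has size at most $j-1$. It is null-homotopic in $W$, because $j-1<r$.

Repeating this step, we enclose $gD$ in a contractible polyhedron. Its regular neighborhood $W'$ in $W$ is a contractible manifold, and $g:D\to W'$ is proper. Apply Irwin's theorem in $W'$. ∎

It remains to deform a generic map $g$ with $\beta(g)=0$ to one that satisfies the hypotheses of the lemma. Put $\Sigma=\Sigma(g)$. In Steps 1–3 the coefficients are $\pi$. For a compact subpolyhedron $S\subset\operatorname{Int}D$ we use the isomorphisms
$$H^r(D,S)\cong H^{r-1}(S)\cong H_{c-1}(D-S),$$
which are natural for inclusions. For $S=\Sigma$ they take the elementary cochain of a top simplex $\sigma$ to its *meridian* $\mu_\sigma$, the boundary of a small $c$-disk crossing $\sigma$ positively.

*Step 1: expressing $\iota$ by meridians.* If there are no top simplices, then $gD$ has size at most $r-1$ by (2), so $\iota|_{gD}=0$ already. Otherwise fix a top simplex $\sigma_0$.

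Represent $\iota$ by a simplicial cocycle $z$, and write $g^*z=\delta a$ on $D$. In $\pi\otimes\Lambda=H_r(W;\Lambda)$ we have
$$\sum_\sigma a(\sigma)=a(\partial C)=z(gC)=\beta(g)=0 .$$
For $c$ odd this says that $\sum a(\sigma)=0$ in $\pi$. For $c$ even it says that $\sum a(\sigma)=2y$ for some $y\in\pi$. In that case let $e$ be the cochain equal to $y$ on $g\sigma_0$ and to zero elsewhere, and replace $z,a$ by $z-\delta e,\ a-g^*e$. By (1), this subtracts $y$ from both $a(\sigma_0)$ and $a(\sigma_0')$. So in either case we may assume that $\sum a(\sigma)=0$ in $\pi$.

Since $\dim g\Sigma<r$, the cocycle $z$ defines a lift $\zeta\in H^r(W,g\Sigma)$ of $\iota$. The class $g^*\zeta\in H^r(D,\Sigma)$ corresponds to $[a|_\Sigma]\in H^{r-1}(\Sigma)$. Therefore, in $H_{c-1}(D-\Sigma)$,
$$g^*\zeta=\sum_\sigma\mu_\sigma\otimes a(\sigma)=\sum_{\sigma\ne\sigma_0}(\mu_\sigma-\mu_{\sigma_0})\otimes a(\sigma).\tag{3}$$

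*Step 2: making the meridians homologous.* For each $\sigma\ne\sigma_0$ join two small meridian disks by a thin band, to obtain an oriented $c$-disk $Q_\sigma\subset\operatorname{Int}D$ that meets $\Sigma$ in just two points: positively at $p\in\operatorname{Int}\sigma$ and negatively at $q\in\operatorname{Int}\sigma_0$. Then $[\partial Q_\sigma]=\mu_\sigma-\mu_{\sigma_0}$. Choose these disks pairwise disjoint, and so that all the points $p,q$ have distinct images.

By the orientation rule, $gQ_\sigma$ crosses the other sheets at $gp$ and $gq$ with opposite signs. Let $p',q'$ be the other preimages of these points. Join $p$ to $q$ by an arc in $\operatorname{Int}Q_\sigma$. Join $p'$ to $q'$ by an arc that misses all the disks $Q$ and meets $\Sigma$ only at its ends; this is possible because $c\ge3$ and $d\ge c+2$. The images of the two arcs form a circle. Since $W$ is simply connected and $c\ge3$, this circle bounds a 2-disk in $\operatorname{Int}W$ whose interior misses $gD$. By general position, the arcs and 2-disks for different $\sigma$ are disjoint.

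Take disjoint small derived neighborhoods $U_\sigma$ of these 2-disks. Each $U_\sigma$ is a $w$-ball. Its preimage consists of two $d$-balls $E_\sigma$ and $E'_\sigma$, regular neighborhoods of the first and second arc, and $g$ embeds each of them. The ball $E_\sigma$ meets $Q_\sigma$ in a $c$-disk that misses $\partial Q_\sigma$.

The Whitney trick gives an isotopy of $U_\sigma$, fixed on the boundary, that moves $g(Q_\sigma\cap E_\sigma)$ off $gE'_\sigma$. Apply it to $g|_{E_\sigma}$ only. Then put this embedding in general position with $gE'_\sigma$ by a further small isotopy. Doing so for all $\sigma\ne\sigma_0$, we obtain a map $g'$ homotopic to $g$ rel $\partial D$. Its singular set $\Sigma'$ satisfies
$$\dim\Sigma'\le r-1,\qquad \Sigma'\cap Q_\sigma=\emptyset,\qquad \Sigma'\subset\Sigma^+:=\Sigma\cup\bigcup(E_\sigma\cup E'_\sigma).$$

*Step 3: proof that $\iota|_{g'D}=0$.* Put $Y=g\Sigma\cup\bigcup U_\sigma$. Up to homotopy, $Y$ is obtained from $g\Sigma$ by attaching cells of dimension at most 2, and $\Sigma^+$ is obtained from $\Sigma$ by attaching arcs. Since $r\ge3$, the class $\zeta$ lifts to some $\zeta^+\in H^r(W,Y)$, and $H^r(D,\Sigma^+)\to H^r(D,\Sigma)$ is an isomorphism.

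The maps $g$ and $g'$ are homotopic as maps $(D,\Sigma^+)\to(W,Y)$. So (3) gives
$$g'^*\zeta^+=g^*\zeta^+=\sum_{\sigma\ne\sigma_0}[\partial Q_\sigma]\otimes a(\sigma)\in H_{c-1}(D-\Sigma^+).$$
Each $\partial Q_\sigma$ bounds in $D-\Sigma'$. Hence $g'^*\zeta^+$ vanishes in $H^r(D,\Sigma')$. But $g':(D,\Sigma')\to(g'D,g'\Sigma')$ is a relative homeomorphism. So $\zeta^+$ vanishes in $H^r(g'D,g'\Sigma')$, and therefore $\iota|_{g'D}=0$. The Engulfing Lemma applies to $g'$. ∎

**Proof of the Disk Theorem (b).**

Now $c\in\{4,8\}$, and all chains are taken mod 2. The class $\beta(g)$ is the reduction of an element of $\pi_r(W)$. By Irwin's theorem this element is represented by an embedded $r$-sphere in $\operatorname{Int}W$. Let $P\subset\operatorname{Int}W$ be a regular neighborhood of this sphere. Take a generic map
$$\varphi:S^d\to P\simeq S^r$$
that represents the $(r-c)$-fold suspension of the Hopf map $S^{2c-1}\to S^c$ and is in general position with $g$.

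*Step 1: $\beta(\varphi)=\beta(g)$ in $H_r(W;\mathbb Z_2)$.* It suffices to show that $\beta(\varphi)$, computed in $P$, is the non-zero element of $H_r(P;\mathbb Z_2)=\mathbb Z_2$.

Suppose not. By part (a), $\varphi$ is homotopic in $P$ to an embedding. Attach to $P\subset\mathbb R^w$ the cone over this embedded sphere, with vertex in $\mathbb R^{w+1}-\mathbb R^w$. We obtain a polyhedron $X\subset S^{w+1}$ homotopy equivalent to the $(r-c)$-fold suspension of the quaternionic or octonionic projective plane. Its reduced cohomology lies in degrees $r$ and $r+c$ only, so $\chi(Sq^c)=Sq^c\ne0$ on $H^r(X;\mathbb Z_2)$. Since $r+2c=w+1$, this contradicts Thom's theorem.

*Step 2: adding $\varphi$ to $g$.* Join $gD$ to $\varphi S^d$ by a thin tube that creates no new singularities. We obtain a generic map $g\#\varphi:D\to W$ equal to $g$ on $\partial D$. Its singular cycle is
$$[\Sigma(g)]+[\Sigma(\varphi)]+g^{-1}(\varphi S^d)+\varphi^{-1}(gD).$$

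We show that the last two terms contribute nothing to $\beta$. Since $H_d(P;\mathbb Z_2)=0$, we have $\varphi S^d=\partial T$ for a chain $T$ in $P$. By hypothesis, $gD=\partial V$ modulo $\partial W$ for a chain $V$ in $W$. Take $T$ and $V$ in general position. Then the last two terms are the boundaries of $g^{-1}T$ and $\varphi^{-1}V$, and we may attach the tube away from all the bounding chains. The contribution of these terms is the class of
$$g(g^{-1}T)+\varphi(\varphi^{-1}V)=gD\cap T+V\cap\varphi S^d=\partial(V\cap T),$$
which is zero.

Thus $\beta(g\#\varphi)=\beta(g)+\beta(\varphi)=0$. By part (a), $g\#\varphi$ is homotopic rel $\partial D$ to a proper embedding. ∎

## References

[CRS12] M. Cencelj, D. Repovš, M. Skopenkov, *Classification of knotted tori in the 2-metastable dimension*, Sb. Math. 203 (2012); arXiv:0811.2745.

[Ha84] N. Habegger, *Obstruction to embedding disks II: a proof of a conjecture of Hudson*, Topology Appl. 17 (1984), 123–130.

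[HK98] N. Habegger, U. Kaiser, *Link homotopy in the 2-metastable range*, Topology 37 (1998), 75–94.

[Hu69] J. F. P. Hudson, *Piecewise Linear Topology*, Benjamin, 1969.

[Hu70] J. F. P. Hudson, *Concordance, isotopy, and diffeotopy*, Ann. of Math. 91 (1970), 425–448.

[Hu70'] J. F. P. Hudson, *Obstructions to embedding disks*, in: Topology of Manifolds, Markham, 1970, 407–415.

[Ir65] M. C. Irwin, *Embeddings of polyhedral manifolds*, Ann. of Math. 82 (1965), 1–14.

[RS72] C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[Sk02] A. Skopenkov, *On the Haefliger–Hirsch–Wu invariants for embeddings and immersions*, Comment. Math. Helv. 77 (2002), 78–124.

[Sk06] A. Skopenkov, *Classification of embeddings below the metastable dimension*, arXiv:math/0607422.

[Sk07] A. Skopenkov, *A new invariant and parametric connected sum of embeddings*, Fund. Math. 197 (2007); arXiv:math/0509621.

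[Sk08] A. Skopenkov, *Embedding and knotting of manifolds in Euclidean spaces*, London Math. Soc. Lecture Note Ser. 347 (2008); arXiv:math/0604045.

[Sk10] A. Skopenkov, *Embeddings of $k$-connected $n$-manifolds into $\mathbb R^{2n-k-1}$*, Proc. Amer. Math. Soc. 138 (2010); arXiv:0812.0263.

[Sp66] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.

[Th52] R. Thom, *Espaces fibrés en sphères et carrés de Steenrod*, Ann. Sci. École Norm. Sup. 69 (1952), 109–182.
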